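\documentclass[aps,prx,amssymb,amsmath,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\E}{\mathcal{E}}
\newcommand{\smax}{\sigma_{\rm max}}

\begin{document}

\title{Optimal and long-range throw-and-catch of single atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} \noindent
An atom thrown by an optical tweezer drifts thermally and, if the flight is long, misses the tweezer that should catch it. Here we determine this limit theoretically and show how to overcome it without additional laser power. For a three-dimensional truncated harmonic tweezer, we find the exact optimum of the success probability over all tweezer paths and depth modulations. Its loss exponent falls as the inverse of the flight time, whereas that of the existing constant-depth method falls as the inverse square. We then treat a Gaussian beam with its full anharmonicity. A fast transverse scan magnifies this trap exactly in all three dimensions, so any throw-and-catch sequence can be enlarged without reducing its efficiency. When scanning is combined with squeezing, a tweezer of depth $U_0$ and width $d$ with a runway $\ell$ throws every atom of energy below $U_0/\Lambda$ over a distance of order $\ell\Lambda/\ln\Lambda$ and delivers it still cold, for large $\Lambda$ and $\ell/d$. The constant-depth method is limited to order $\sqrt{\Lambda\ell d}$, and every unscanned method to order $\Lambda\sqrt{\ell d}$.
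\end{abstract}

\maketitle

\section{Introduction}
\noindent
Single atoms in optical tweezers can be assembled into arrays~\cite{Barredo,Endres} and moved in the course of a quantum computation~\cite{Bluvstein}. Shortcuts to adiabaticity and optimal control have made guided transport fast and gentle~\cite{HwangSTA,Pagano,Wang}, but a guiding beam disturbs whatever lies in its way. Hwang \emph{et al.}~\cite{Hwang} avoided this by switching the beam off in mid-course. They threw $^{87}$Rb atoms of temperature 40~$\mu$K at 0.65~m/s and recovered 94(3)\% of them after 12.6~$\mu$m, one third of which was free flight. Their tweezer had a constant depth while it was on, and its acceleration was the parameter optimized.

Shaping the atomic distribution in phase space offers more freedom, as in delta-kick cooling~\cite{Ammann}. A short dark pulse squeezes the distribution~\cite{Morinaga}. Lienhard \emph{et al.}~\cite{Lienhard} observed that this slows the loss from a switched-off tweezer, found that anharmonicity limits the squeezing, and suggested combining it with flying atoms. Kim \emph{et al.}~\cite{Kim} and Sagi \emph{et al.}~\cite{Sagi} designed pulse sequences that undo the heating caused by a dark interval. The latter work treats several harmonic modes exactly and also cancels the leading anharmonic correction. To our knowledge, these studies leave two questions open: how efficient a throw-and-catch can be in a trap of finite size, and how far a beam of given power can throw an atom.

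We use two descriptions of the tweezer. Let $\bm\xi=\bm r-\bm X(t)$ be the position of an atom of mass $m$ relative to the trap center, and let $q(\bm\xi)=\sum_i\xi_i^2/d_i^2$. The first is the truncated harmonic potential of Ref.~\cite{Hwang}, extended to three dimensions,
\begin{equation}
U(\bm\xi,t)=-u(t)\,U_0\,[1-q(\bm\xi)]_+ ,
\label{parabola}
\end{equation}
where $[\,\cdot\,]_+$ is the positive part and $0\le u\le1$ is the relative power. The second is the paraxial Gaussian beam,
\begin{equation}
V(\bm r)=-\frac{U_0}{1+z^2/z_R^2}\exp\left[-\frac{x^2+y^2}{d^2(1+z^2/z_R^2)}\right],
\label{beam}
\end{equation}
for which we set $d_x=d_y=d$ and $d_z=z_R\ge d$. In both cases the trap frequencies are $\omega_i=\sqrt{2U_0/m}/d_i$. The throw is along $x$, with $d=d_x$ and $a_{\rm max}=U_0/md$. Gravity is neglected, and the motion is classical unless stated otherwise.

We collect the three pairs $(\xi_i/d_i,\dot\xi_i/\omega_id_i)$ into a vector $\zeta\in\mathbb R^6$. Then $|\zeta|^2=k+q$ is the harmonic energy in units of $U_0$, with $k=m|\dot{\bm\xi}|^2/2U_0$. A static harmonic trap rotates each pair. A free flight of duration $\tau$ shears it, and so acts on $\zeta$ by
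\begin{equation}
S=\bigoplus_i\begin{pmatrix}1&\omega_i\tau\\0&1\end{pmatrix}=R_bDR_a .
\label{shear}
\end{equation}
Here $R_a$ and $R_b$ rotate each pair, $D=\bigoplus_i{\rm diag}(\sigma_i,1/\sigma_i)$, and
\begin{equation}
\sigma_i=\frac{\omega_i\tau}{2}+\sqrt{1+\frac{\omega_i^2\tau^2}{4}} .
\label{sigma}
\end{equation}
The flight can therefore multiply the energy by $\smax^2$, where $\smax=\max_i\sigma_i$. We first find how much of the resulting loss is unavoidable in the trap of Eq.~\eqref{parabola}, and then show that a scanned beam escapes this limit.

\section{Theoretical analysis}
\label{theory}
\noindent
We consider the tweezer of Eq.~\eqref{parabola} with any piecewise smooth path $\bm X(t)$ and power $u(t)$, both fixed in advance. It starts and ends at rest with $u=1$. The light is off from $t_1$ to $t_2=t_1+\tau$, and on just before and just after; other dark intervals are allowed. Following Ref.~\cite{Hwang}, an atom counts as lost once it escapes from the lit tweezer. Success thus means $k+uq\le u$ whenever $u>0$, which implies $|\zeta|\le1$ at those times.

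Let $\eta=U_0/k_BT$, and let $\Gamma$ be the Gaussian measure of density $(\eta/\pi)^3e^{-\eta|\zeta|^2}$. The initial distribution is $\Gamma$ restricted to the bound states and divided by $Z=\Gamma(|\zeta|\le1)$.

\emph{Result 1. For every $\tau$, $T$, and set of trap frequencies, the supremum of the success probability over all paths and power modulations is}
\begin{equation}
P_{\rm opt}=\Gamma(K)/Z ,
\label{Popt}
\end{equation}
\emph{where $K$ is the intersection of two ellipsoids,}
\begin{equation}
K=\{\chi\in\mathbb R^6:\ |D^{1/2}\chi|\le1,\ |D^{-1/2}\chi|\le1\}.
\label{K}
\end{equation}

The proof has four steps: two for the upper bound and two for its attainment. All matrices below have one $2\times2$ block per axis, with equal blocks for equal frequencies. The letter $R$ denotes such a matrix made of rotations, and $Y$ one made of symmetric traceless blocks. By polar decomposition, a matrix whose blocks have unit determinant can be written as $e^YR$ or as $Re^{Y'}$. It also has the same norm as its inverse.

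(1) First, the path cannot help. A successful atom obeys the linear equation $\ddot\xi_i=-u\omega_i^2\xi_i-\ddot X_i$ throughout. Hence $\zeta(t_1)=M\zeta_0+h_1$ and $\zeta(t_2)=SM\zeta_0+h_2$, where the blocks of $M$ have unit determinant and $h_1,h_2$ do not depend on the initial state $\zeta_0$. The success probability is at most $F(h_1,h_2)/Z$, with
\begin{equation}
F=\Gamma\{\zeta_0:|M\zeta_0+h_1|\le1,\ |SM\zeta_0+h_2|\le1\}.
\end{equation}
The integrand defining $F$ is jointly log-concave in $(\zeta_0,h_1,h_2)$. Marginals of log-concave functions are log-concave~\cite{Prekopa}, so $F$ is log-concave. It is also even, and is therefore largest at $h_1=h_2=0$.

(2) Second, we optimize $M$. With $N=D^{1/2}R_aM$, Eq.~\eqref{shear} gives $|M\zeta_0|=|D^{-1/2}N\zeta_0|$ and $|SM\zeta_0|=|D^{1/2}N\zeta_0|$. Writing $N^{-1}=Re^Y$, we get $F(0,0)=\Gamma(e^YK)$.

We now use the (B) theorem of Cordero-Erausquin, Fradelizi, and Maurey~\cite{CFM}, in the way Bobkov used it to position convex bodies~\cite{Bobkov}. It states that, for a centrally symmetric convex set $A\subset\mathbb R^n$, the isotropic Gaussian measure of ${\rm diag}(e^{s_1},\dots,e^{s_n})A$ is log-concave in $(s_1,\dots,s_n)$. Applied in an eigenbasis of $Y$, it shows that $\varphi(s)=\Gamma(e^{sY}K)$ is log-concave. Let $J$ rotate every pair by $\pi/2$. Since $J$ exchanges the two ellipsoids, $JK=K$, and moreover $JYJ^{-1}=-Y$. Thus $\varphi$ is even, and $\varphi(1)\le\varphi(0)=\Gamma(K)$. This proves the upper bound.

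(3) Third, one power waveform can squeeze all axes as prescribed. We allow $u>1$ for the moment and apply $u=1+\delta u$ for a time $t_s=1/\min_i\omega_i$, with the trap in uniform motion. The transfer matrix is $e^YR$, where first-order perturbation theory gives the blocks
\begin{equation}
Y_i=-\frac{\omega_i}{2}\int_0^{t_s}\!\delta u
\begin{pmatrix}\sin\phi_i&\cos\phi_i\\ \cos\phi_i&-\sin\phi_i\end{pmatrix}dt+O(\delta u^2),
\end{equation}
with $\phi_i=2\omega_i(t_s-t)$. We take $\delta u$ in the span of the functions $\sin\phi_i$ and $\cos\phi_i$ belonging to the distinct frequencies. They are linearly independent, so their Gram matrix is invertible, and so is the derivative of $\delta u\mapsto Y$. By the inverse function theorem, there is a $\kappa>0$ such that every $Y$ with $\|Y\|\le\kappa$ is obtained with $|\delta u|\le\|Y\|/\kappa$.

For an arbitrary $Y$, we use $n\ge\|Y\|/\kappa$ such steps and choose them starting from the last. Put $R_{n+1}=1$, and let step $j$ produce the symmetric matrix $R_{j+1}^{-1}YR_{j+1}/n$. Its transfer matrix is then $R_{j+1}^{-1}e^{Y/n}R_j$, which defines $R_j$. The first $j$ steps together give
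\begin{equation}
M_j=R_{j+1}^{-1}\,e^{jY/n}R_1,\qquad M_n=e^YR_1 .
\label{steps}
\end{equation}
Throughout, $|\delta u|\le\|Y\|/n\kappa\le1$, and within one step $|\zeta|$ changes by a factor $1+O(\|Y\|/n)$.

(4) Fourth, we attain the bound. We accelerate the tweezer at a small rate $a$, and then apply Eq.~\eqref{steps} at constant velocity with $e^Y=R_a^{-1}D^{-1/2}R_a$. The atom is released, caught with $u=1$, and decelerated at the rate $a$. The waveform may exceed $u=1$ by $O(1/n)$. We remove this excess by replacing $u(t)$ with $\bar u\,u(\sqrt{\bar u}\,t)$, where $\bar u=1/\max u$, which only conjugates the transfer matrix by a velocity rescaling $1+O(1/n)$.

Let $a\to0$ and $n\to\infty$, and let $\chi=R_aR_1\zeta$ be evaluated just before the modulation. In this limit $\chi$ has the initial thermal distribution. The energy of the atom is $|D^{-s/2}\chi|^2$, where $s$ rises from 0 to 1 during the modulation and $s=-1$ after the catch. This function is convex in $s$, so it stays below 1 for every $\chi$ in the interior of $K$. All these atoms are bound initially and are delivered in the limit, which proves Eq.~\eqref{Popt}.

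The boundary of $K$ comes closest to the origin at $|\chi|^2=1/\smax$. At constant depth, $M$ is a rotation, and step (1) shows that the best success region is $\{|\chi|\le1,|D\chi|\le1\}$, for which this value is $1/\smax^2$. Laplace's method then gives, for $\eta\to\infty$,
\begin{equation}
-\ln(1-P)\sim
\begin{cases}
\eta/\smax^2&\text{(constant depth)},\\
\eta/\smax&\text{(optimal)}.
\end{cases}
\label{exponent}
\end{equation}
Intuitively, the optimal sequence shares the stretching of the distribution equally between the thrower and the catcher.

In the one-dimensional model of Ref.~\cite{Hwang}, the same proof gives
\begin{equation}
P_{\rm opt}=\frac4\pi\int_0^{\pi/4}
\frac{1-e^{-\eta/(\sigma\cos^2\theta+\sigma^{-1}\sin^2\theta)}}{1-e^{-\eta}}\,d\theta ,
\end{equation}
so that $1-P_{\rm opt}\le e^{-\eta/\sigma}$. At constant depth, $P\le{\rm erf}(\sqrt\eta/\sigma)/(1-e^{-\eta})$. Here the optimal $M$ is produced by one dark pulse of length $\tau_0$ and a hold of length $t_h$, as in Refs.~\cite{Morinaga,Lienhard}, with the timings
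\begin{equation}
\begin{split}
\omega\tau_0&=\sigma^{1/2}-\sigma^{-1/2},\\
\omega t_h&={\rm arccot}\sqrt\sigma+{\rm arccot}\,\sigma .
\end{split}
\label{timing}
\end{equation}
Indeed, the pulse stretches the distribution by $\sqrt\sigma$ along the angle ${\rm arccot}\sqrt\sigma$ from the position axis. The hold turns this axis to $-{\rm arccot}\,\sigma$, which is the direction that $S$ contracts. The mirror sequence after the catch removes the squeezing, as in Refs.~\cite{Kim,Sagi}.

As an example, we take values quoted in Ref.~\cite{Hwang}: $U_0/k_B=1.94$~mK, $d=0.5$~$\mu$m, $T=40$~$\mu$K, and a flight of 4.2~$\mu$m at 0.65~m/s. Then $\eta=48.5$ and $\sigma=8.0$. In the one-dimensional model, every constant-depth sequence loses more than 21\% of the atoms. With $\tau_0=2.03$~$\mu$s and $t_h=0.38$~$\mu$s, the loss is below 0.24\%. For the other quoted depth, 0.76~mK, the two bounds are 22\% and 2.5\%. These figures compare two methods within one model; the measured loss of 6(3)\% shows that the model with this $d$ is pessimistic.

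The 0.24\% bound does not require a slow throw. An acceleration of $0.34\,a_{\rm max}$ for one trap period reaches 0.65~m/s, shifts $\zeta$ by at most 0.34, and leaves no shift at the end. It therefore retains all atoms with $|\zeta_0|\le\sigma^{-1/2}\approx0.35$. The throw and the catch then take 3.3~$\mu$m each and fit within the original 12.6~$\mu$m.

\section{Scanned Gaussian tweezers}
\noindent
Equation~\eqref{Popt} tends to zero for long flights because the tweezer has a fixed size. We now take the Gaussian beam of Eq.~\eqref{beam} and scan its focus rapidly around $\bm X(t)$, within the focal plane. In the limit of a fast scan, which we assume in this section, the atom feels the transverse convolution of $V$ with the dwell density of the scan~\cite{Roy,Albers}.

At each $z$, the beam is $V=-\pi d^2U_0\,g_A$, where $g_A=e^{-(x^2+y^2)/A}/\pi A$ and $A=d^2(1+z^2/z_R^2)$. For $b\ge1$ we choose the dwell density $g_{(b^2-1)d^2}$. Convolution changes $A$ to $d^2(b^2+z^2/z_R^2)$, so the averaged potential is
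\begin{equation}
V_b(\bm r)=b^{-2}\,V(\bm r/b).
\label{zoom}
\end{equation}
This intensity profile is known from the theory of partially coherent beams~\cite{Gori}. What matters here is that a purely transverse scan enlarges all three axes by the same factor. Widening a coherent beam would instead enlarge $z_R$ by $b^2$.

Equation~\eqref{zoom} has exactly the form required by the scaling transformation of Refs.~\cite{Berry,Deffner}. With $\bm\xi=b\bm\rho$, $ds=dt/b^2$, and a prime for $d/ds$, Newton's equation becomes
\begin{equation}
\bm\rho''=-\frac um\nabla V(\bm\rho)+\lambda\bm\rho-b^3\ddot{\bm X},
\qquad\lambda=-b^3\ddot b .
\label{scaled}
\end{equation}
From now on $q$, $k$, and $\zeta$ are formed from $(\bm\rho,\bm\rho')$. They have their earlier meaning when $b=1$ and $\dot b=0$.

The energy as a fraction of the depth is $\E=k+W$, with $W=1+V(\bm\rho)/U_0$. The inequalities $1-x\le e^{-x}\le1/(1+x)$ give $q/(1+q)\le W\le q$. Hence, for $\E<1$,
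\begin{equation}
\E\le|\zeta|^2\le\frac{\E}{1-\E}.
\label{compare}
\end{equation}

To ramp the scale from $b_1$ to $b_2$ in a time $t_r$, we start with $\dot b=0$ and set $d^2(b^2)/dt^2=\pm4(b_2^2-b_1^2)/t_r^2$ in the first and second halves. Then $\lambda$ is constant in each half, with the values $-2b_1^2(b_2^2-b_1^2)/t_r^2$ and $2b_2^2(b_2^2-b_1^2)/t_r^2$. For $u=1$ and $\ddot{\bm X}=0$, Eq.~\eqref{scaled} gives $d\E=(\lambda/\omega_z^2)\,d(\rho^2/z_R^2)$. Since $0\le\rho^2/z_R^2\le q$, the change of energy up to any moment of the ramp obeys
\begin{equation}
|\Delta\E|\le\mu\max q,\qquad
\mu=\frac{2|b_2^4-b_1^4|}{\omega_z^2t_r^2},
\label{ramp}
\end{equation}
where the maximum is over the trajectory up to that moment.

\emph{Result 2. Take any sequence $\bm X(t),u(t)$ of the unscanned Gaussian tweezer that starts and ends at rest with $u=1$. Let the initial state be thermal, cut off at some $\E_0<1$. Ramp the scale from 1 to $b$, run the sequence $b\bm X(t/b^2),u(t/b^2)$, and ramp back. All distances are then $b$ times longer at the same power. As $t_r\to\infty$, the probability of ending below any given $\E_c<1$ tends to that of the original sequence.}

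To prove this, we note that between the ramps Eq.~\eqref{scaled} is identical to the original equation of motion. By Eqs.~\eqref{compare} and \eqref{ramp}, each ramp and its inverse change $\E$ by $O(\mu)$, uniformly on any set $\E\le{\rm const}<1$. The ramps also preserve phase-space volume. The initial density is a bounded, piecewise continuous function of $\E$ with compact support. By dominated convergence, the density after the first ramp tends to it in $L^1$. The second ramp can move an atom across $\E_c$ only from within $O(\mu)$ of that value, and the probability of this tends to zero.

Result 2 also holds quantum mechanically, for mixtures of bound eigenstates and the final population of each bound level. During a ramp, the substitution $\psi=b^{-3/2}e^{im\dot b\xi^2/2\hbar b}\phi(\bm\rho,s)$ gives the static Hamiltonian plus $-m\lambda\rho^2/2$. By Duhamel's formula, a bound state $\phi_n$ is preserved up to a phase and an error of norm at most $(m/2\hbar)\|\rho^2\phi_n\|\int|\lambda|ds$. This is $O(1/t_r)$, because bound states decay exponentially.

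Plain magnification lowers the speed by the factor $b$. We can keep the speed by accelerating in the tight tweezer and enlarging it afterwards. We can also lengthen the flight by squeezing, provided that the enlarged trap is made harmonic.

For this purpose we use a parabolic dwell density, as in Refs.~\cite{Roy,Albers}, proportional to $[1-(x^2+y^2)/b^2d^2]_+$. We run it at the relative power $u/2$, so that $0\le u\le2$ is available. The averaged potential is $ub^{-2}V_p(\bm\rho)$, with
\begin{equation}
V_p=-U_0\big\langle[1-|\bm\rho_\perp/d+\alpha\bm w|^2]_+\big\rangle,
\quad \alpha^2=\frac1{b^2}+\frac{\rho_z^2}{z_R^2}.
\end{equation}
The average is over $\bm w\in\mathbb R^2$ with density $e^{-w^2}/\pi$, and Eq.~\eqref{scaled} holds with $V_p$ in place of $V$. Using $[x]_+=x+[-x]_+$ and $\langle w^2\rangle=1$, we find
\begin{equation}
V_p/U_0=q(\bm\rho)-1+b^{-2}-Q,
\end{equation}
where $Q=\langle[|\bm\rho_\perp/d+\alpha\bm w|^2-1]_+\rangle$. For $\rho_\perp\le d/2$, only $w>1/2\alpha$ contributes to $Q$. If also $\alpha\le1$, differentiation with $|\partial\alpha/\partial\rho_z|\le1/d$ gives
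\begin{equation}
d\,|\nabla Q|\le2\big\langle(1+w)^2\,\bm 1_{w>1/2\alpha}\big\rangle
=O\big(e^{-1/8\alpha^2}\big).
\label{anharm}
\end{equation}
Up to this error, the scaled trap is harmonic along all three axes, with the original frequencies $\omega_i$.

\emph{Result 3. There are positive constants $c$, $C$, and $\Lambda_0$, depending only on $z_R/d$, with the following property. Let $\Lambda\ge\Lambda_0$, $\ell\ge Cd\ln^4\Lambda$, and}
\begin{equation}
L\le c\,\ell\,\frac{\Lambda}{\ln\Lambda}.
\label{range}
\end{equation}
\emph{Then there is a sequence consisting of a throw of length $\ell$, a dark flight of length $L$, and a catch of length $\ell$ that delivers every atom with $\E\le1/\Lambda$ to the static unscanned tweezer with $\E<2/\Lambda$. The power never exceeds its initial value. The flight speed is a fixed fraction of $\sqrt{a_{\rm max}\ell}$, and the width of the scan is $O(\ell^{1/4}d^{3/4})$.}

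We construct the sequence and follow an upper bound on $|\zeta|^2$, which by Eq.~\eqref{compare} starts at $1.1/\Lambda$. Implied constants depend only on $z_R/d$, and $\Lambda$ is taken large.

(1) First, we accelerate the unscanned tweezer, using the position jumps of bang-bang transport~\cite{Chen}. The focus jumps ahead by $\bm\delta=\theta d\,\hat{\bm x}$ and accelerates at $a=2\theta e^{-\theta^2}a_{\rm max}$. The former trap center is then an equilibrium in the accelerated frame. Measured from it, the potential in units of $U_0$ is
\begin{equation}
\tilde W(\bm\rho)=W(\bm\rho-\bm\delta)-W(-\bm\delta)-\bm\rho\cdot\nabla W(-\bm\delta).
\end{equation}
The Hessian of $W$ is continuous and equals that of $q$ at the origin. We can therefore fix $\theta>0$ so that $q/1.04\le\tilde W\le1.04\,q$ in a fixed neighborhood of $\bm\rho=0$. As $k+\tilde W$ is conserved, the atom stays in this neighborhood and $|\zeta|^2$ grows by less than a factor 1.1. After a distance $\ell/2$, the focus jumps back by $\bm\delta$ and continues at the speed $v=\sqrt{a\ell}$.

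(2) Second, we enlarge the trap. We divide the remaining runway into three intervals of duration $t_r=\ell/6v$ and set
\begin{equation}
b_2^2=\frac{\omega_zt_r}{7},\qquad b_1^2=\frac{b_2^2}{n},\qquad
n=\left\lceil\frac{\ln\Lambda}{\kappa}\right\rceil .
\end{equation}
Since $b_2^2$ is a constant times $\sqrt{\ell/d}$, the scan width $b_2d$ is as claimed, and $b_1^2\ge32\ln\Lambda$ if $C$ is large. Every ramp used below has $\mu\le2/49$.

In the first interval, the Gaussian scan is ramped from 1 to $b_1$. Suppose that $|\zeta|^2\le h=O(1/\Lambda)$ at its start. As long as $|\zeta|^2\le1.1h$, Eq.~\eqref{ramp} gives $\E\le1.05h$, and Eq.~\eqref{compare} then gives $|\zeta|^2<1.1h$. This bound therefore holds throughout the ramp.

(3) Third, we switch to the parabolic scan and design the flight with $Q$ omitted. The second interval is used for squeezing at the scale $b_1$, and the third for a ramp to $b_2$. The atom then flies for $\tau=L/v$, is caught at the scale $b_2$, and is ramped back to $b_1$. In the harmonic potential, Eq.~\eqref{ramp} holds with $\E=|\zeta|^2$. The transfer matrices $G_1$ and $G_2$ of the two ramps thus have squared norm at most $1/(1-\mu)<1.1$, also at intermediate times.

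The flight acts as in Eq.~\eqref{shear}, with $\tau$ replaced by the scaled time $\tau/b_2^2=42L/\omega_z\ell$. Hence
\begin{equation}
\smax\le1+42\,\frac{z_R}{d}\frac L\ell\le1+42\,\frac{z_R}{d}\frac{c\Lambda}{\ln\Lambda}.
\label{sbound}
\end{equation}
The stretching now depends only on $L/\ell$, and not on the absolute distance.

We write $G_1^{-1}R_a^{-1}D^{-1/2}=e^{Y_1}R$. For large $\Lambda$, $\|Y_1\|\le\frac12\ln(1.1\smax)\le\ln\Lambda$, so Eq.~\eqref{steps} applies with $n$ steps. They take the real time $b_1^2n/\omega_z=t_r/7$, and we place them at the end of the second interval. The accumulated transfer matrix is then $R_a^{-1}D^{-1/2}R'$ at the release and $R_bD^{1/2}R'$ at the catch. After the ramp back it is $G_2R_bD^{1/2}R'=e^{Y_2}R''$, where $Y_2$ obeys the same bound as $Y_1$.

One further interval removes this squeezing. Let $\Theta=\bigoplus_i{\rm diag}(1,-1)$. Playing a waveform backwards changes its transfer matrix from $M$ to $\Theta M^{-1}\Theta$. The reversed waveform of Eq.~\eqref{steps} for $Y=\Theta Y_2\Theta$ therefore gives a rotation times $e^{-Y_2}$. Altogether, the transfer matrix $M(s)$ of the parabolic stage ends as a rotation. By Eq.~\eqref{steps} and the bounds on the ramps, $\|M(s)\|^2=O(\smax)$ whenever the light is on.

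(4) Fourth, we restore the anharmonic term $Q$. The linear solution of step (3) has $|\zeta|^2=O(\smax/\Lambda)$ while the light is on. By Eq.~\eqref{sbound}, we can fix $c$ so small that this is below $1/(128\ln\Lambda)$. As long as the true solution has $q\le1/(32\ln\Lambda)$, we have $\alpha^2\le1/(16\ln\Lambda)$. Equation~\eqref{anharm} then bounds the extra term in $\zeta'$ by $O(\omega_z\Lambda^{-2})$.

This term acts only while the light is on, for a scaled time of at most $4t_r/b_1^2=28n/\omega_z$. Variation of constants, with $\|M(s)M(s')^{-1}\|=O(\smax)$, bounds the deviation from the linear solution by
\begin{equation}
|\delta\zeta|=O(\smax\,n\,\Lambda^{-2})=O(\Lambda^{-1}).
\end{equation}
The true solution thus never reaches the assumed limit on $q$. Since $\Lambda^{-1}\ll\Lambda^{-1/2}$, the whole parabolic stage raises our bound on $|\zeta|^2$ by less than a factor 1.1.

Finally, we return to the Gaussian scan and reverse the ramp of step (2) and the acceleration of step (1). Each again costs less than a factor 1.1. The atom arrives with $\E\le|\zeta|^2\le1.1^6/\Lambda<2/\Lambda$, which proves Result 3.

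\section{Discussions}
\noindent
We compare the range of Eq.~\eqref{range} with that of unscanned tweezers, turn to thermal atoms and the existing experiment, and then state the limitations.

An unscanned tweezer holds the atom within a fixed region $q\le q_0$ around its focus whenever the light is on. Here $q_0=1$ for Eq.~\eqref{parabola}, and $q_0$ may be any constant for Eq.~\eqref{beam}. Suppose that such a tweezer delivers all atoms of energy below $U_0/\Lambda$. In both models the force along $x$ is at most $2U_0/d$, so a runway $\ell\ge d$ gives a speed $O(\omega_x\sqrt{\ell d})$. It remains to bound the flight time.

For the constant-depth model of Ref.~\cite{Hwang}, the flight turns a ball of radius $\Lambda^{-1/2}$ into an ellipsoid that must fit in the unit ball. Hence $\omega_x\tau\le\sigma_x\le\sqrt\Lambda$. For arbitrary modulation, in either model, we use Liouville's theorem. The atoms fill a volume of at least $\pi^3/6\Lambda^3$ in $\zeta$. The free trajectories that start and end in the holding regions fill the volume $(4\pi/3)^2q_0^3/\omega_x\omega_y\omega_z\tau^3$. Hence $\omega_x\tau=O(\Lambda)$. Up to constants depending on $q_0$ and the aspect ratio, the greatest ranges therefore satisfy
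\begin{equation}
\begin{aligned}
L&\lesssim\sqrt{\Lambda\ell d}&&\text{(constant depth)},\\
L&\lesssim\Lambda\sqrt{\ell d}&&\text{(any unscanned sequence)},\\
L&\gtrsim\Lambda\ell/\ln\Lambda&&\text{(scanned, Result 3)}.
\end{aligned}
\end{equation}
In units of $d$, the constant-depth range is squared, apart from the logarithm. The second line covers all squeezing and refocusing sequences in a tweezer of fixed shape, including those of Refs.~\cite{Lienhard,Kim,Sagi}. Scanning exceeds it by a factor of order $\sqrt{\ell/d}/\ln\Lambda$, which grows without bound with the runway.

Consider next thermal atoms with $\eta\ge1$ and a fixed cutoff $\E_0<1$. By Eq.~\eqref{compare}, $(1-\E_0)|\zeta|^2\le\E\le|\zeta|^2$. The partition function is thus at least of order $\eta^{-3}$. The states with $\E>1/\Lambda$ contribute at most $e^{-\eta/2\Lambda}\int e^{-\eta(1-\E_0)|\zeta|^2/2}d\zeta$ to it. Result 3 therefore gives
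\begin{equation}
1-P=O(e^{-\eta/2\Lambda}).
\end{equation}
For a fixed ratio $L/\ell$, such as the equal thirds of Ref.~\cite{Hwang}, $\Lambda$ is a constant and this bound is independent of the distance. In the same geometry, the volume estimate above gives $P=O[\eta^3(d/L)^{3/2}]$ for every unscanned tweezer, which tends to zero.

For present experiments, Eq.~\eqref{timing} and Result 2 are the most direct to use, since they contain no unspecified constants. With $b=5$ and slow ramps, Result 2 predicts that the 12.6~$\mu$m sequence of Ref.~\cite{Hwang} keeps its efficiency over 63~$\mu$m, at one fifth of the speed. The intensity at the atom falls as $b^{-2}$ while the duration grows as $b^2$. Apart from the ramps, a flying qubit thus accumulates the same light-shift phase and scatters the same number of photons as over the short distance.

These results are theoretical and have several limitations. Result 3 is a scaling law whose constants we have not evaluated. It gives no numerical guarantee at $\eta\approx50$, and we do not claim that it is optimal among scanned sequences. It is also classical and so needs $U_0/\Lambda\gg\hbar\omega_x$. The scan must be much faster than the trap oscillation, which is demanding for acousto-optic deflectors near $b=1$, and it needs clear space around the runways. Gravity in the focal plane can be cancelled by letting $\bm X(t)$ follow a ballistic arc, but an axial component enters Eq.~\eqref{scaled} multiplied by $b^3$ and would need compensation at large $b$. Deflector lensing, nonparaxial corrections, and technical noise are not included.

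\section{Conclusion}
We have obtained the exact optimal throw-and-catch probability for a thermal atom in a truncated harmonic tweezer, together with power modulations that approach it. We have also shown that a transversely scanned Gaussian beam is an exact three-dimensional enlargement of the original trap. At fixed laser power, this makes the range proportional to the runway and nearly proportional to the ratio of trap depth to atomic energy, beyond what any unscanned tweezer can reach. Thermal spreading therefore does not by itself limit the distance over which single atoms can be thrown between tweezer arrays.

\end{document}
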